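\documentclass[11pt,reqno,preprint]{article}
\usepackage{jheppub}
\usepackage{amssymb,amsmath}
\usepackage{MnSymbol}

\newcommand{\hilb}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\B}{\mathsf{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\title{Counting states in a general theory of wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We find the null states of $n$ black holes, and count the states which remain, for an arbitrary reflection-positive gravitational path integral. No class of topologies is singled out and no ensemble is assumed. Null states are the wavefunctions which vanish on certain subvarieties of Grassmannians. The number of physical states is asymptotic to $\frac{\delta}{D!}n^Dq^{n-D}$, where $q$ is an integer and $D,\delta$ are the dimension and degree of one of these varieties. We give upper and lower bounds at every $n$ which both have this asymptotic form, the upper one being optimal. The Young diagram rule of the replica wormhole model holds exactly in every theory with flavour symmetry, including unoriented theories. It fails for time-shifted states of pure JT gravity, where we obtain the count in closed form and find a second-order phase transition.}

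\begin{document}
\maketitle

\section{Introduction}

Wormholes make black hole states linearly dependent. If perturbation theory supplies $p=e^{S_\mathrm{pert}}$ states for one black hole, it supplies $p^n$ states for $n$ of them. The gravitational path integral gives these a matrix of inner products $\eta^{(n)}$, and the number of physical states is $d_n=\rank\eta^{(n)}$. Since wormholes connect different black holes, $d_n$ is not simply the $n$th power of $d_1$.

Maxfield \cite{Maxfield} computed this rank when $\eta^{(n)}$ is a sum over permutations, with weights fixed by an integer $N=e^{S_\mathrm{BH}}$. The null states correspond to Young diagrams with more than $N$ rows, and the entropy per black hole is
\begin{equation}\label{eq:old}
 S=\lim_{n\to\infty}\frac1n\log d_n=\min\{S_\mathrm{pert},S_\mathrm{BH}\}.
\end{equation}
That calculation depends on the exact form of the inner product. It leaves open what other topologies do to the count, why a continuum of $\alpha$-sectors does not spoil the limit, and what the correction of order $\frac{\log n}{n}$ means.

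Here we solve the counting problem without choosing a model. Assuming only reflection positivity, we show that a theory determines an integer $q\leq p$ and algebraic varieties $X_1,\ldots,X_q$, where $X_k$ lies in the Grassmannian of $k$-dimensional quotients of $\CC^p$. For every $n$, the null states are exactly the wavefunctions which vanish on these varieties. If $X_q$ has complex dimension $D$ and degree $\delta$, then
\begin{equation}\label{eq:main}
 d_n=\frac{\delta}{D!}\left(\frac nq\right)^{D}q^n\left(1+O(n^{-1})\right).
\end{equation}
So $S=\log q$ always exists and is the logarithm of an integer. The coefficient of $\log n$ in $\log d_n$ is a dimension, and the constant term is fixed by a degree. We derive \eqref{eq:main} from explicit bounds, \eqref{eq:lower} and \eqref{eq:upper}, which hold at every $n$.

To compare $S$ with $S_\mathrm{BH}$ one must say how the latter enters the theory. If the microcanonical partition function is fixed to $N$, positivity gives $S\leq\min\{S_\mathrm{pert},S_\mathrm{BH}\}$. If there is also an ensemble interpretation, $S$ is at least the second R\'enyi entropy. With the usual two-replica amplitude this gives \eqref{eq:old} to within $e^{-|S_\mathrm{pert}-S_\mathrm{BH}|}$, and exactly once $p\geq N(N-1)$, whatever the wormholes with more boundaries may be.

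\subsection{Earlier counts of states}

Most gravitational counts of states concern a single black hole. They treat the Gram matrix of a family of states as a random matrix and find its typical rank from its moments \cite{PSSY,BLMS,BILY}. The rank of the single non-random matrix $\eta^{(n)}$ was computed for particular models in \cite{Bit,Maxfield}, and it is this quantity which we study.

Our assumptions come from the axiomatic approach of \cite{MM,CDMW}, where positivity was already used to show that partition functions count an integer number of states. McNamara and Wang \cite{MW} have since reconstructed a unitary theory from a factorising reflection-positive partition function, that is, from one $\alpha$-sector. Our question is about the combined effect of all sectors. It matters that we do not need such sectors to exist, since Di Ubaldo, Iliesiu, Lin and Yan \cite{DILY} have shown that reflection positivity does not imply an ensemble interpretation.

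The closest mathematics is the theory of twisted commutative algebras of Sam and Snowden \cite{SS2,SS}. Once we have identified the null states, the sequence of physical Hilbert spaces is such an algebra. Their work describes the spectrum of these algebras by Grassmannians, and expresses their dimensions through K-theory, with the power of $n$ controlled by the dimension of the support. The asymptotic form \eqref{eq:main} could therefore also be extracted from their theory, starting from the result of section \ref{sec:null}. Our argument is independent of it and gives bounds at finite $n$ in terms of $q,D,\delta$ alone. For $q=1$ the count is an ordinary Hilbert function, for which bounds by dimension and degree are classical \cite{Sombra,BHSS}. For the permutation model, \eqref{eq:main} reduces to a formula of Regev \cite{Regev}.

\subsection{Outline}

Section \ref{sec:model} defines the class of theories. In section \ref{sec:null} we classify their null states and relate $q$ to the Bekenstein-Hawking entropy. Section \ref{sec:bounds} bounds the number of independent wavefunctions on a subvariety of a Grassmannian. In section \ref{sec:counting} we deduce \eqref{eq:main} and apply the results to theories with flavour symmetry and to pure JT gravity. Section \ref{sec:disc} discusses the interpretation and its limits. Two calculations are placed in appendices.

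\section{The model}\label{sec:model}

\subsection{The definition}

Let $V=\CC^p$ be spanned by boundary conditions $|i\rangle$ which prepare one black hole. Gluing the ket $i$ to the bra $j$ makes a closed asymptotic boundary, which we denote by the symbol $G_{ji}$. The components of a boundary are unordered, so disjoint union is a commutative product. Linear combinations of such boundaries form the polynomial algebra $\alg=\CC[G_{ji}]$, on which reflection acts as the antilinear involution $G_{ji}^*=G_{ij}$.

A path integral is a linear map $\zeta:\alg\to\CC$, normalised by $\zeta(1)=1$. It includes whatever topologies and matter the theory has. The inner product on $V^{\otimes n}$ is
\begin{equation}
 \llangle j_1,\ldots,j_n|i_1,\ldots,i_n\rrangle=\zeta(G_{j_1i_1}\cdots G_{j_ni_n}),\qquad \eta^{(n)}=\zeta(G^{\otimes n}).
\end{equation}
We count the states in $\hilb^{(n)}=V^{\otimes n}/\ker\eta^{(n)}$, so $d_n=\dim\hilb^{(n)}$ and $d_0=1$.

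A boundary condition for a state may also have closed components. Such states are elements $\Psi\in\alg\otimes V^{\otimes n}$, with inner product $\llangle\Phi|\Psi\rrangle=\zeta(\Phi^\dagger G^{\otimes n}\Psi)$. Our assumption is that none of them has negative norm:
\begin{equation}\label{eq:RP}
 \zeta\left(\Psi^\dagger G^{\otimes n}\Psi\right)\geq0\qquad\text{for all } n\geq0,\quad \Psi\in\alg\otimes V^{\otimes n}.
\end{equation}
This is the usual reflection positivity \cite{MM,CDMW}, restricted to the boundary conditions at hand. The case $n=0$ is positivity for baby universes. We exclude the trivial case $\eta^{(1)}=0$.

\subsection{Ensembles and the sum over permutations}

We say that the theory is an \emph{ensemble} if $\zeta$ is the expectation value for a random positive semi-definite matrix $G$. Then \eqref{eq:RP} is automatic. For example, take
\begin{equation}\label{eq:Wishart}
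 G_{ji}=\frac1N\sum_{a=1}^N \overline{C_{ja}}\,C_{ia},
\end{equation}
with independent standard complex Gaussians $C_{ia}$. Wick's theorem gives $\eta^{(n)}=\sum_{\pi\in\Sym(n)}N^{-|\pi|}R(\pi)$, where $R(\pi)$ permutes the factors and $|\pi|$ is $n$ minus the number of cycles. This is the model of \cite{Maxfield}, whose parameter $q$ we have renamed $N$. Real Gaussians give the unoriented model, in which bras can also contract with bras.

\section{Null states and Grassmannians}\label{sec:null}

A point $x$ of the Grassmannian $\Gr_k(V)$ is a $k$-dimensional quotient $Q_x=V/K_x$. We can think of $Q_x$ as a candidate Hilbert space for one black hole, and of $K_x$ as its null states. Applying the quotient map to each factor sends $\psi\in V^{\otimes n}$ to a vector $\psi(x)\in Q_x^{\otimes n}$. Thus a perturbative wavefunction is an algebraic section of the bundle $Q^{\otimes n}$ over the Grassmannian. Varieties below are reduced but may have several components.

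Our first result is that for any theory obeying \eqref{eq:RP} there are an integer $q\geq1$ and closed subvarieties $X_k\subset\Gr_k(V)$ for $1\leq k\leq q$, with $X_q$ nonempty, such that for every $n\geq1$
\begin{equation}\label{eq:null}
 \psi\in V^{\otimes n}\text{ is null}\quad\Longleftrightarrow\quad \psi(x)=0\ \text{ for all } x\in X_1\cup\cdots\cup X_q.
\end{equation}
Conversely, every such collection of varieties describes the null states of some theory.

\subsection{From positivity to a variety}

We begin with the null states of baby universes,
\begin{equation}
 \ideal=\{f\in\alg:\zeta(f^*f)=0\}.
\end{equation}
By the Cauchy-Schwarz inequality, $f\in\ideal$ if and only if $\zeta(gf)=0$ for all $g\in\alg$. Hence $\ideal$ is an ideal on which $\zeta$ vanishes. It is also radical, by an argument familiar from the moment problem \cite{Laurent}. If $f^2\in\ideal$, then $h=f^*f$ obeys $\zeta(h^*h)=\zeta((f^2)^*f^2)=0$. So $h\in\ideal$, which gives $\zeta(h)=0$ and $f\in\ideal$. Iterating, $f\in\ideal$ whenever any power of $f$ is. By Hilbert's Nullstellensatz, $\ideal$ is the ideal of \emph{all} polynomials which vanish on some algebraic set $Z$ of complex $p\times p$ matrices.

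Now take $\psi\in V^{\otimes n}$ and let $\Phi=G^{\otimes n}\psi\in\alg\otimes V^{\otimes n}$, with components $\Phi_I\in\alg$. If $\psi$ is null, it is orthogonal to every state allowed in \eqref{eq:RP}, including $\Phi$ itself:
\begin{equation}
 0=\llangle\Phi|\psi\rrangle=\sum_I\zeta(\Phi_I^*\Phi_I).
\end{equation}
Each term is non-negative, so every $\Phi_I$ lies in $\ideal$. Conversely, if every $\Phi_I$ lies in $\ideal$ then $\llangle\psi|\psi\rrangle=\zeta(\psi^\dagger\Phi)=0$. We have shown that
\begin{equation}\label{eq:nullZ}
 \psi\text{ is null}\quad\Longleftrightarrow\quad A^{\otimes n}\psi=0\ \text{ for all }A\in Z.
\end{equation}

A matrix $A$ is the quotient map $V\to V/\ker A$ followed by an injection. So $A^{\otimes n}\psi=0$ says that $\psi$ vanishes at the point $V/\ker A$. Let $q$ be the largest rank of a matrix in $Z$, which is positive because $\eta^{(1)}\neq0$. Let $X_k$ be the Zariski closure of the set of points $V/\ker A$ with $A\in Z$ of rank $k$. The zero set of a section is closed, so \eqref{eq:null} follows.

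For the converse, choose a countable dense subset of the given varieties, and assign a positive probability to each point $x$ in it. Take $G$ to be the orthogonal projector with kernel $K_x$. This ensemble has the null states \eqref{eq:null}.

In any ensemble, $\ideal$ consists of the polynomials which vanish almost surely. Then $q$ is the largest rank occurring with nonzero probability, and $X_q$ is the Zariski closure of the single black hole Hilbert spaces in the $\alpha$-sectors of that rank. The argument shows that this variety survives even when there is no ensemble.

\subsection{The rank and the Bekenstein-Hawking entropy}\label{sec:BH}

The integer $q$ can be read off from amplitudes. The quantity $\zeta(\Tr\Lambda^kG)$ is the trace of $\eta^{(k)}$ on totally antisymmetric wavefunctions. It vanishes exactly when they are all null, which by \eqref{eq:nullZ} means that $\Lambda^kA=0$ on $Z$. Therefore
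\begin{equation}\label{eq:q}
 q=\max\{k:\zeta(\Tr\Lambda^kG)\neq0\}.
\end{equation}

For the rest of this subsection, suppose that the states lie in a microcanonical window with projector $\Pi$. As in \cite{Maxfield}, fix the value of the boundary $\Tr\Pi$ to a number $N=e^{S_\mathrm{BH}}$. Suppose also that reflection positivity extends to states containing mirror-image black holes, which can be joined to the original ones by boundary segments carrying $\Pi$. We then use the antisymmetrisation argument of \cite{MM,CDMW}. Join $k$ black holes to $k$ mirror images according to a permutation $\pi$, and call the state $|\pi\rrangle$. Gluing gives $\llangle\sigma|\pi\rrangle=N^{k-|\sigma^{-1}\pi|}$, so
\begin{equation}
 |a_k\rrangle=\sum_\pi\sgn(\pi)|\pi\rrangle\quad\text{has}\quad\llangle a_k|a_k\rrangle=k!\,N(N-1)\cdots(N-k+1).
\end{equation}
Positivity forces $N$ to be an integer, and $|a_k\rrangle$ is null for $k>N$. Its overlap with $\sum_i|i_1,\ldots,i_k\rrangle|\bar\imath_1,\ldots,\bar\imath_k\rrangle$ is $k!\,\zeta(\Tr\Lambda^kG)$. By \eqref{eq:q} we get $q\leq\min\{p,N\}$, with equality precisely when the single amplitude with $k=\min\{p,N\}$ is nonzero.

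In an ensemble there is also a lower bound. A positive semi-definite matrix of rank at most $q$ obeys $(\Tr G)^2\leq q\Tr G^2$, so
\begin{equation}\label{eq:Renyi}
 \frac{\zeta((\Tr G)^2)}{\zeta(\Tr G^2)}\leq q\leq\min\{p,N\}.
\end{equation}
The logarithm of the left side is the second R\'enyi entropy as computed by replicas. Suppose the two-boundary amplitude has the standard form $\zeta(G_{ji}G_{lk})=\delta_{ji}\delta_{lk}+N^{-1}\delta_{jk}\delta_{li}$. Then the left side equals $\frac{pN+1}{p+N}$, and
\begin{equation}
 0\leq\min\{S_\mathrm{pert},S_\mathrm{BH}\}-\log q\leq\log\left(1+e^{-|S_\mathrm{pert}-S_\mathrm{BH}|}\right).
\end{equation}
For $p\geq N(N-1)$ the left side of \eqref{eq:Renyi} exceeds $N-1$. Since $q$ is an integer, $q=N$ exactly.

\section{Dimensions from a variety}\label{sec:bounds}

For a closed subvariety $Y\subset\Gr_q(V)$, let $d_n(Y)$ be the dimension of $V^{\otimes n}$ modulo the wavefunctions which vanish on $Y$. We will bound this using the dimension $D$ of $Y$ and its degree $\delta$ in the Pl\"ucker embedding. For $D=0$ the degree is the number of points.

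\subsection{The bounds}

The bounds are most easily written with a binomial transform. For a function $g$ on the non-negative integers, define
\begin{equation}
 \B_n[g]=\sum_{j=0}^n\binom nj(q-1)^{n-j}g(j),
\end{equation}
with $0^0=1$. Writing $\Delta g(j)=g(j+1)-g(j)$, Pascal's rule and the binomial theorem give
\begin{equation}\label{eq:Bprops}
 \B_{n+1}[g]=q\,\B_n[g]+\B_n[\Delta g],\qquad \B_n\!\left[\tbinom{j}{k}\right]=\binom nk q^{n-k}.
\end{equation}

Our second result is the following pair of inequalities, valid for all $n\geq0$ and all $p\geq q\geq1$. If $Y$ is nonempty and all its components have dimension $D$, then
\begin{equation}\label{eq:lower}
 d_n(Y)\geq\B_n[\ell_{D,\delta}],\qquad \ell_{D,\delta}(j)=\sum_{k=0}^{D+1}\binom jk-\binom{(j-\delta+1)_+}{D+1},
\end{equation}
where $t_+=\max\{t,0\}$. If $Y$ is irreducible, then
\begin{equation}\label{eq:upper}
 d_n(Y)\leq\B_n[u_{D,\delta}],\qquad u_{D,\delta}(j)=\binom{j+D}{D}+(\delta-1)\binom{j+D-1}{D}.
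\end{equation}
An irreducible variety with $D=0$ is a point, for which $\delta=1$ and $d_n=q^n$. Neither bound depends on $p$.

Since $\ell_{D,\delta}\geq\ell_{D,1}$, an irreducible $Y$ with $D\geq1$ in particular obeys
\begin{equation}\label{eq:simple}
 \sum_{k=0}^D\binom nkq^{n-k}\ \leq\ d_n(Y)\ \leq\ \sum_{k=0}^D\binom nk\left[\binom Dk+(\delta-1)\binom{D-1}{k-1}\right]q^{n-k}.
\end{equation}

\subsection{The lower bound: adding a black hole}

The idea is that each extra black hole multiplies the number of states by $q$, and also contributes new states from a hypersurface in $Y$. We use induction on $D$. The case $D=0$ is in appendix \ref{app:points}, so take $D\geq1$.

Choose generic vectors $s_1,\ldots,s_q\in V$. They fail to form a basis of $Q_x$ on the Schubert divisor $H$ where $s_1(x)\wedge\cdots\wedge s_q(x)=0$. This is a hyperplane section in the Pl\"ucker embedding, and changing the $s_i$ translates it by $GL(V)$. Kleiman's theorem \cite{Kleiman} says that, over $\CC$, a generic translate of a subvariety of a homogeneous space meets any given subvariety in the expected dimension, and generically transversally. So $Y\setminus H$ is dense in $Y$, and $Y'=Y\cap H$ has pure dimension $D-1$ and the same degree $\delta$.

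We next choose $s_0\in V$ such that $s_0(y)$ is outside the span of $s_1(y),\ldots,s_q(y)$ for a dense set of $y\in Y'$. To do this, pick a point on each component of $Y'$ at which the dimension of that span is largest. The dimension is less than $q$, so a generic $s_0$ lies outside the span at each of these finitely many points. It then does so on an open neighbourhood of each point within its component.

Let $\{\psi_a\}$ be $d_n(Y)$ wavefunctions which are independent on $Y$, and let $\{\phi_b\}$ be $d_n(Y')$ wavefunctions which are independent on $Y'$. We claim that the wavefunctions $s_i\otimes\psi_a$ (for $1\leq i\leq q$) and $s_0\otimes\phi_b$ are together independent on $Y$. Suppose that
\begin{equation}
 s_0\otimes\phi+\sum_{i=1}^qs_i\otimes\psi^{(i)}
\end{equation}
vanishes on $Y$, with $\phi$ in the span of the $\phi_b$ and each $\psi^{(i)}$ in the span of the $\psi_a$. Evaluate it on the dense subset of $Y'$ found above, and quotient the first factor by the span of $s_1(y),\ldots,s_q(y)$. This gives $\phi(y)=0$. So $\phi$ vanishes on $Y'$, and hence $\phi=0$. On $Y\setminus H$ the $s_i$ are independent, so each $\psi^{(i)}$ vanishes there, hence on $Y$, and hence is zero. This proves
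\begin{equation}\label{eq:recursion}
 d_{n+1}(Y)\geq q\,d_n(Y)+d_n(Y').
\end{equation}

Finally, $\ell_{D,\delta}(0)=1$ and $\Delta\ell_{D,\delta}=\ell_{D-1,\delta}$. By \eqref{eq:Bprops}, the right side of \eqref{eq:lower} obeys \eqref{eq:recursion} with equality, and it has the same initial value $d_0=1$. Induction on $n$ gives \eqref{eq:lower}.

\subsection{The upper bound: reduction to a line bundle}

Let $Y$ be irreducible with $D\geq1$. Let $E$ be the pullback of $Q$ to the normalisation $\tilde Y$. The line bundle $L=\det E$ is ample and globally generated, with top self-intersection $\delta$. Wavefunctions which are independent on $Y$ give independent sections on $\tilde Y$, so $d_n(Y)\leq h^0(\tilde Y,E^{\otimes n})$, where $h^0$ is the dimension of the space of sections.

This time choose $q-1$ generic vectors in $V$. At any one point of $\tilde Y$, the choices which are dependent there have codimension two, as do the $q\times(q-1)$ matrices of less than full rank. Counting dimensions, a generic choice is independent on an open set $U$ whose complement has codimension at least two. (For $q=1$, take $U=\tilde Y$.) On $U$ we have an exact sequence of vector bundles
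\begin{equation}
 0\to\OO^{\oplus(q-1)}\to E\to L\to0.
\end{equation}
Hence $E^{\otimes n}|_U$ has a filtration by line bundles, among which $L^j$ appears $\binom nj(q-1)^{n-j}$ times. Since $\tilde Y$ is normal, sections of a vector bundle on $U$ extend uniquely to $\tilde Y$. Therefore
\begin{equation}
 h^0(\tilde Y,E^{\otimes n})\leq\sum_{j=0}^n\binom nj(q-1)^{n-j}\,h^0(\tilde Y,L^j).
\end{equation}
For an ample, globally generated line bundle of degree $\delta$ on an irreducible projective variety of dimension $D$, Lemma 3.1 of \cite{BHSS} states that
\begin{equation}
 h^0(L^j)\leq\binom{j+D-1}{D-1}\frac{\delta j+D}{D}=u_{D,\delta}(j)\qquad(j\geq0).
\end{equation}
This proves \eqref{eq:upper}.

The upper bound is optimal for every $n$, $q$, $\delta$ and $D\geq1$. Take the $D$-dimensional cone over a rational normal curve of degree $\delta$. Its coordinate ring $R$ has Hilbert series $(1+(\delta-1)t)/(1-t)^{D+1}$, so $\dim R_j=u_{D,\delta}(j)$. Set $V=R_1\oplus\CC^{q-1}$, and embed the cone in $\Gr_q(V)$ using the quotient bundle $\OO(1)\oplus\OO^{\oplus(q-1)}$. The restricted wavefunctions form $\binom nj(q-1)^{n-j}$ copies of each $R_j$, which saturates \eqref{eq:upper}. The lower bound is saturated for $\delta=1$ and $D\leq q$, as we see in appendix \ref{app:Steiner}.

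\section{State counting}\label{sec:counting}

\subsection{Many black holes}

Return to a general theory. Let $D$ be the dimension of $X_q$, let $X^\mathrm{top}$ be the union of its $D$-dimensional components, and let $\delta$ be the degree of $X^\mathrm{top}$. From \eqref{eq:null},
\begin{equation}\label{eq:sandwich}
 d_n(X^\mathrm{top})\leq d_n\leq\sum_Yd_n(Y),
\end{equation}
where the sum is over the finitely many irreducible components of $X_1,\ldots,X_q$.

For $j\geq\delta-1$, both $\ell_{D,\delta}(j)$ and $u_{D,\delta}(j)$ are polynomials with leading term $\delta j^D/D!$. Changing finitely many values of $g$ alters $\B_n[g]$ by at most a power of $n$ times $(q-1)^n$. By \eqref{eq:Bprops}, both bounds therefore equal $\frac{\delta}{D!}n^Dq^{n-D}(1+O(n^{-1}))$. In the sum in \eqref{eq:sandwich}, the degrees of the $D$-dimensional components of $X_q$ add up to $\delta$. Its other components contribute $O(n^{D-1}q^n)$, and components of $X_k$ with $k<q$ contribute a power of $n$ times $k^n$. This proves \eqref{eq:main}.

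We can also bound the approach to $S=\log q$ uniformly over all theories. A wavefunction which vanishes in every $q$-dimensional quotient also vanishes in every smaller one, so $d_n\leq d_n(\Gr_q(V))$. The Grassmannian has a dense chart in which the quotient map is the block matrix $(1_q\ M)$, where $M$ has $D_0=q(p-q)$ entries. In this chart $\psi(x)$ is a list of $q^n$ polynomials in $M$, each of degree at most $n$. Hence
\begin{equation}\label{eq:uniform}
 q^n\leq d_n\leq d_n(\Gr_q(V))\leq q^n\binom{n+D_0}{D_0}.
\end{equation}
For $p=q$ this gives $d_n=q^n$. Otherwise, $\frac1n\log d_n$ exceeds $\log q$ by at most $\frac{D_0}{n}\left(1+\log(1+\frac n{D_0})\right)$. The regime $n\gg pq$ identified in \cite{Maxfield} is thus sufficient in every theory.

\subsection{Flavour symmetry and unoriented theories}

Suppose first that $X_q$ is the whole Grassmannian. By Schur-Weyl duality, $V^{\otimes n}$ is a sum over Young diagrams $\lambda$ of an irreducible $GL(V)$ representation $\mathbb S_\lambda V$ tensored with a representation of $\Sym(n)$. Evaluation at $x$ acts as the surjection $\mathbb S_\lambda V\to\mathbb S_\lambda Q_x$. The common kernel of these maps is $GL(V)$-invariant, so it is zero unless $\mathbb S_\lambda Q_x=0$. The null states are therefore precisely the diagrams with more than $q$ rows, and $d_n$ is the dimension $d^{(n)}_{p,q}$ computed in \cite{Maxfield}.

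By \eqref{eq:uniform}, the permutation model has the most states of any theory with given $p$ and $q$, at every $n$. If $X_q$ is a proper subvariety then $D<D_0$, so $d_n/d^{(n)}_{p,q}\to0$ by \eqref{eq:main}.

Symmetry forces $X_q=\Gr_q(V)$ in each of the following cases:
\begin{enumerate}
\item $\zeta$ is invariant under the flavour group $U(p)$, acting on $G$ by conjugation.
\item $\zeta$ is invariant under $O(p)$ or $USp(p)$, and time reversal makes $G$ self-adjoint for the corresponding bilinear form $b$. That is, $b(Gv,w)-b(v,Gw)\in\ideal$ for all $v,w\in V$.
\end{enumerate}
In both cases $Z$ is preserved by the compact group. Being algebraic, it is preserved by the complexified group, and so is $X_q$. In the first case this group is transitive on the Grassmannian. In the second, \eqref{eq:q} shows that $\Tr\Lambda^qG\notin\ideal$, so there is some $A\in Z$ with $\Tr\Lambda^qA\neq0$. This matrix has rank $q$ and $q$ nonzero eigenvalues, so $V=\ker A\oplus\im A$. Self-adjointness makes the two summands $b$-orthogonal, so $b$ is nondegenerate on $\ker A$. The nondegenerate subspaces of this dimension form a dense open subset of the Grassmannian, and by Witt's theorem they are a single orbit. So again $X_q=\Gr_q(V)$.

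In these theories, additional wormholes can affect the null states only by changing the integer $q$. The entire function $d^{(n)}_{p,q}$ carries over, including the third-order transition found in \cite{Maxfield} at $n=q^2/4$ for $p\gg q$. This also answers the question about unoriented theories raised there. Although $\eta^{(n)}$ has only orthogonal or symplectic symmetry, its kernel is exactly that of the oriented model.

The degree of the Grassmannian is $D_0!\prod_{i=0}^{q-1}\frac{i!}{(p-q+i)!}$. So for all these theories
\begin{equation}\label{eq:Regev}
 d_n\sim q^n\left(\frac nq\right)^{q(p-q)}\ \prod_{i=0}^{q-1}\frac{i!}{(p-q+i)!},
\end{equation}
which is Regev's asymptotic formula \cite{Regev}. The leading correction to $\frac1n\log d_n$ is $+q(p-q)\frac{\log n}{n}$. For $p\gg q$ its size agrees with the term $-pq\frac{\log n}{n}$ given in section 5 of \cite{Maxfield}, but the sign must be positive because $d_n\geq q^n$.

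\subsection{Pure JT gravity}\label{sec:JT}

Without flavour symmetry, $X_q$ can be much smaller. Consider JT gravity with no branes or matter, defined by a matrix integral \cite{SSS}. Condition on there being $N$ energy levels $E_a$ in a bounded window. We use only the fact that these levels have a joint probability density. A natural family of two-sided states is obtained by shifting the thermofield double in time \cite{BEK,MRSY}:
\begin{equation}
 |j\rangle=\sum_{a=1}^N\sqrt{w(E_a)}\,z_a^{\,j}\,|E_a\rangle|E_a\rangle,\qquad z_a=e^{-i\tau E_a},\qquad j=0,\ldots,p-1.
\end{equation}
Here $w$ is a bounded positive weight and $\tau\neq0$. We take $p>N$.

Identify $V$ with polynomials of degree less than $p$, by $|j\rangle\mapsto z^j$. Then $\psi^\dagger G\psi=\sum_aw(E_a)|\psi(z_a)|^2$. The $z_a$ are almost surely distinct, so $q=N$, and $\ker G$ consists of the multiples of $f(z)=\prod_a(z-z_a)$.

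Nonzero polynomials $f$ of degree at most $q$, up to scale, form a projective space $\PP^q$. For each such $f$, multiplication by $f$ embeds the polynomials of degree less than $m=p-q$ into $V$. This defines a map $\PP^q\to\Gr_q(V)$, along which $Q$ pulls back to the Schwarzenberger bundle $E$:
\begin{equation}\label{eq:Steiner}
 0\to\OO(-1)^{\oplus m}\to V\otimes\OO\to E\to0.
\end{equation}
The $z_a$ have a density on the torus $U(1)^q$, so no nonzero polynomial in the coefficients of $f$ vanishes almost surely. A wavefunction is therefore null exactly when it vanishes on all of $\PP^q$. Equivalently, the polynomial $\psi(z_1,\ldots,z_n)$ is null when it vanishes whenever its arguments take at most $q$ distinct values.

In appendix \ref{app:Steiner} we count the remaining states. For every $n$ the answer is
\begin{equation}\label{eq:JT}
 d_n=\sum_{k=0}^q\binom nk(p-q)^kq^{n-k}.
\end{equation}
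This has the form \eqref{eq:main} with $D=q$, the number of energy levels, and $\delta=(p-q)^q$. As a check, for $p=q+1$ the space $\PP^q$ is the whole Grassmannian. With $p=3$, $q=2$ we get $d_3=26$ and $d_4=72$. These are $27-1$ and $81-9$, as required by removing the Young diagrams $(1,1,1)$ and $(2,1,1)$.

The fraction $d_n/p^n$ is the probability of at most $q$ successes in $n$ trials, each with success probability $\theta=1-q/p$. The mean number of successes crosses $q$ at
\begin{equation}
 n_*=\frac{pq}{p-q}.
\end{equation}
For $n\leq n_*$ the median is at most $q$, so $d_n\geq\frac12p^n$. For $n>n_*$, the Chernoff bound and the term $k=q$ give
\begin{equation}
 \frac{e^{-nK}}{n+1}\leq\frac{d_n}{p^n}\leq e^{-nK},\qquad K=\frac qn\log\frac{q}{n\theta}+\left(1-\frac qn\right)\log\frac{1-q/n}{1-\theta}.
\end{equation}
Now take $n,p,q$ large with fixed ratios. Then $\log p-\frac1n\log d_n$ tends to zero below $n_*$ and to $K$ above it. Near the threshold, $K\sim(\theta-q/n)^2/(2\theta(1-\theta))$. The transition is therefore of second order, and it occurs at $n$ of order $q$ rather than $q^2$. The limiting entropy is $\log N$ as in the permutation model, but the location and order of the transition are not universal.

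\section{Discussion}\label{sec:disc}

\subsection{The meaning of the logarithm}

For finitely many $\alpha$-sectors we have $D=0$, and $\delta$ is the number of distinct kernels of $G$ among the sectors of largest rank. Then $d_n\sim\delta q^n$, which makes precise the heuristic given in \cite{Maxfield}. A continuum of sectors cannot change the exponential growth, because wavefunctions depend polynomially on the sector, with degree at most $n$. Each complex dimension of $X_q$ supplies one factor of $n$.

It was suggested in \cite{Maxfield} that the logarithm reflects the growing accuracy with which many copies determine the $\alpha$-state. Our result identifies the parameters responsible. Only the kernel of $G$ matters, and only through its Zariski closure. This is why the real and complex Gaussian models agree, even though the kernel has half as many real parameters in the first.

\subsection{Fermionic statistics}

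The signed sum over permutations considered in \cite{Maxfield} has $\eta^{(1)}\neq0$, but $\eta^{(n)}=0$ for $n>pN$. This is incompatible with $d_n\geq q^n$. Although each $\eta^{(n)}$ in that model is positive semi-definite, it must therefore violate \eqref{eq:RP} once closed boundaries are included. Positivity for baby universes is essential to our argument.

\subsection{What the rank does not measure}

We have counted exactly null states. As already noted in \cite{Maxfield}, this is sensitive to arbitrarily rare $\alpha$-sectors, which is why $N$ was held fixed in sections \ref{sec:BH} and \ref{sec:JT}. The classification \eqref{eq:null} and the count \eqref{eq:main} hold without that restriction, but $q$ is then the largest rank that occurs, which need not be the typical one.

We have also said nothing about the nonzero eigenvalues of $\eta^{(n)}$. These depend on $\zeta$ itself and not just on its varieties, so a count which discards states of very small norm would need more information. Finally, our results apply to a path integral once it is defined and obeys \eqref{eq:RP}. They do not establish this for any particular theory of gravity in higher dimensions.

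\appendix

\section{Finitely many points}\label{app:points}

Here we prove \eqref{eq:lower} for $D=0$, where $\ell_{0,\delta}(j)=\min\{j+1,\delta\}$.

Fix a point $x\in\Gr_q(V)$, and points $x_1,x_2,\ldots$ different from $x$. Let $M_r(n)\subset Q_x^{\otimes n}$ be the space of values at $x$ of wavefunctions which vanish at $x_1,\ldots,x_r$. Let $\chi_r(j)$ equal one for $j\geq r$ and zero otherwise. We claim that
\begin{equation}\label{eq:M}
 \dim M_r(n)\geq\B_n[\chi_r].
\end{equation}
For $r=0$ both sides equal $q^n$. For $n=0$ and $r\geq1$ the right side is zero.

For the inductive step take $r\geq1$. The kernels $K_{x_r}$ and $K_x$ are different and have equal dimension, so there is some $v\in V$ with $v(x_r)=0$ and $v(x)\neq0$. If $\psi$ vanishes at $x_1,\ldots,x_{r-1}$, then $v\otimes\psi$ vanishes at $x_1,\ldots,x_r$. If $\psi$ already vanishes at all $r$ points, so does $s\otimes\psi$ for any $s\in V$. Choosing a complement $Q'$ to $v(x)$ in $Q_x$, we find
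\begin{equation}
 M_r(n+1)\supset\big(Q'\otimes M_r(n)\big)\oplus\big(v(x)\otimes M_{r-1}(n)\big).
\end{equation}
So $\dim M_r(n+1)\geq(q-1)\dim M_r(n)+\dim M_{r-1}(n)$. Pascal's rule gives $\B_{n+1}[\chi_r]=(q-1)\B_n[\chi_r]+\B_n[\chi_{r-1}]$, and \eqref{eq:M} follows.

Now let $Y=\{x_1,\ldots,x_\delta\}$, and impose vanishing at one point after another. Imposing it at $x_{r+1}$ lowers the dimension by $\dim M_r(n)$, computed with $x=x_{r+1}$. Hence
\begin{equation}
 d_n(Y)\geq\sum_{r=0}^{\delta-1}\B_n[\chi_r]=\B_n[\ell_{0,\delta}].
\end{equation}

\section{Wavefunctions on projective space}\label{app:Steiner}

Let $E$ be a vector bundle of rank $q=p-m$ on $\PP^r$, for any $r\geq1$, with a presentation \eqref{eq:Steiner}. We show that the image of $V^{\otimes n}$ in $H^0(\PP^r,E^{\otimes n})$ has dimension
\begin{equation}\label{eq:SteinerCount}
 \sum_{k=0}^r\binom nkm^kq^{n-k}.
\end{equation}
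The method is a standard one; see \cite{MOS,GLS} for more general results on the cohomology of such tautological bundles.

The sequence \eqref{eq:Steiner} is locally split. The $n$th tensor power of its first map is therefore a resolution $C_\bullet$ of $E^{\otimes n}$, in which $C_k$ is a sum of $\binom nkm^kp^{n-k}$ copies of $\OO(-k)$. Set $F_0=E^{\otimes n}$ and $F_{n+1}=0$, and otherwise let $F_k$ be the image of $C_k\to C_{k-1}$. Then
\begin{equation}
 0\to F_{k+1}\to C_k\to F_k\to0
\end{equation}
is exact. For $i\geq1$, the group $H^i(\PP^r,\OO(-k))$ is nonzero only if $i=r$ and $k>r$. So $H^i(C_k)=0$ whenever $i\geq\max\{k,1\}$. Using the exact sequence $H^i(C_k)\to H^i(F_k)\to H^{i+1}(F_{k+1})$, descending induction on $k$ gives $H^i(F_k)=0$ in the same range.

Taking $k=1$ shows that $V^{\otimes n}=H^0(C_0)\to H^0(E^{\otimes n})$ is surjective. Taking $k=0$ shows that $h^0(E^{\otimes n})$ equals the Euler characteristic of $E^{\otimes n}$. The Euler characteristic of $\OO(-k)$ is the coefficient of $t^r$ in $(1-t)^{k-1}$. Summing over the resolution,
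\begin{equation}
 h^0(E^{\otimes n})=[t^r]\,\frac{\big(p-m(1-t)\big)^n}{1-t}=[t^r]\,\frac{(q+mt)^n}{1-t},
\end{equation}
which is \eqref{eq:SteinerCount}.

The case $r=q$ is \eqref{eq:JT}. The case $m=1$, $r=D\leq q$ describes a linear subspace $\PP^D$ of $\Gr_q(\CC^{q+1})=\PP^q$, and saturates the lower bound in \eqref{eq:simple}.

\end{document}
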